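# Asymptotically Exact Plasmon Spectrum and Density Correlations of a Coulomb Hall Bar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Tomonaga-Luttinger model gives the complete low-energy spectrum of a wide, spin-polarized $\nu=1$ Hall bar with unscreened Coulomb interactions in the lowest Landau level. There is no small coupling, and nothing is assumed about the ground state. An operator inequality, uniform in the length $L$ of the bar, excludes edge reconstruction. At fixed aspect ratio we then obtain every low-lying level through order $L^{-3}$, where plasmons travelling in the same direction attract each other. We also determine the weight of the lowest $2k_F$ density excitation, including its prefactor.

## I. Introduction

An electron system on a quantum Hall plateau has its low-energy excitations at the boundary [1]. In a Hall bar of length $L$ and width $W$, the two edges carry opposite density waves coupled by the Coulomb interaction. Zülicke and MacDonald [2] reduced the $\nu=1$ bar to a Tomonaga-Luttinger (TL) model with microscopically determined parameters. They recovered the classical edge magnetoplasmon dispersion [3] and found that the quasi-solid correlations of a quantum wire [4] are suppressed by a Gaussian in $W$. Their reduction assumes that low-energy states differ from the filled strip only very near the edges, and it does not estimate the omitted terms. The assumption fails when the edge reconstructs [5], a question they leave aside.

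Related problems have been treated in several ways. Cappelli, Trugenberger and Zemba [6] derived bosonization for a circular droplet of radius $R\to\infty$ at fixed excess angular momentum, and found an $R^{-3}$ capillary term for short-range forces. Karlhede, Lejnell and Sondhi [7] studied a single neutralized edge, whose ground state is the filled state, in time-dependent Hartree-Fock theory. Nonlinear edge theories for short-range forces have been built from symmetry and numerics [8]. In a bar, however, the filled state is not an eigenstate, and momentum conservation does not limit the number of excitations. Rigorous constructions of interacting Hall edges exist for lattice models with weak, short-range interactions [9]. They do not apply when the Coulomb energy is the only scale.

Here we treat the model of Ref. [2] on its full Hilbert space. The results are the stability bound (13), the level-by-level estimate (22), the first correction to the TL spectrum (27), and the $2k_F$ weight (29).

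## II. Electron States of the Hall Bar

We set $\ell=e^2/\epsilon=1$, impose periodic boundary conditions along the bar, and write $a=2\pi/L\le1$. The symbols $c,C$ denote positive constants independent of $L$ and $W$. A quantity is $O(L^{-\infty})$ if it vanishes faster than every power of $1/L$.

For $N$ electrons the width is $W=Na=2k_F$. Landau-gauge orbitals are labelled by their centers $y\in W/2+a(\mathbb Z+\frac12)$. The state $\Omega$ fills the orbitals with $|y|<W/2$, and $\delta n_y=n_y-\langle n_y\rangle_\Omega$. We call an electron outside this strip, or a hole inside it, a *defect*. With $d(y)=\big||y|-W/2\big|$, define

$$T=\sum_y\min(d(y),1)\,|\delta n_y|,\qquad M=\frac1a\sum_y d(y)\,|\delta n_y| .\tag{1}$$

Then $T\ge\min(aM,1)$. The projector $P_m$ onto $M\le m$ has finite rank.

For $am\le1$, all defects in the range of $P_m$ lie near the edges. These states can be identified with states of two Dirac seas,
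$$r_j=c_{W/2+aj},\qquad l_j=c_{-W/2-aj},\qquad j\in\mathbb Z+\tfrac12,$$
carrying charges $Q$ and $-Q$. For $n>0$ put $J^R_n=\sum_jr^\dagger_{j-n}r_j$, and likewise $J_n^L$. We use the standard bosonization identities [10]: $[J^\alpha_n,J^{\alpha'\dagger}_{n'}]=n\delta_{nn'}\delta_{\alpha\alpha'}$,

$$M=Q^2+M_R+M_L,\qquad M_\alpha=\sum_{n>0}J_n^{\alpha\dagger}J^\alpha_n,\tag{2}$$

$$\sum_jr_j^\dagger\zeta^j=F_R^\dagger\,\zeta^{Q+1/2}:\!\exp\sum_{n>0}\frac{\zeta^nJ_n^{R\dagger}-\zeta^{-n}J^R_n}{n}\!:\,,\tag{3}$$

and the analogue of (3) for $l$. Here $F_R$ is a Klein factor. The momentum relative to $\Omega$ is $WQ+a(M_R-M_L)$.

Call the move of an electron to an empty orbital of the same edge *inward* if it lowers $j$, and *outward* otherwise. A Slater determinant with $M\le m$ has three properties.

- (a) It has at most $C\sqrt m$ defects, since they occupy distinct orbitals.
- (b) It admits $M_R+M_L\le m$ inward moves in all, one for each box of its two Young diagrams.
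- (c) It admits at most $C\sqrt m$ inward moves of a given step $n$, since each starts or ends on a defect. On each edge the outward moves of step $n$ outnumber the inward ones by $n$.

We will combine these with the Schur test: the norm of a matrix is at most its largest absolute row or column sum.

## III. Coulomb Matrix Elements and Stability of the Edge

As in Ref. [2], the electrons are confined by a positive background that cancels the charge density of $\Omega$. For $q=an\ne0$ let $X_q(s)=c^\dagger_{s-q/2}c_{s+q/2}$, and let $X_0(s)=\delta n_s$. Up to a constant, the Hamiltonian is $H=H[V]$, where

$$H[V]=\frac1{2L}\sum_q\sum_{s,s'}V(q,s-s')\,X_q(s)^\dagger X_q(s'),\tag{4}$$

$$V(q,s)=\int dt\;v(q,t)\cos ts=e^{-q^2/2}\big\langle 2K_0(|q(s-z)|)\big\rangle_z .\tag{5}$$

Here $v=e^{-k^2/2}/k$ with $k^2=q^2+t^2$, and $z$ is a unit Gaussian variable. At $q=0$, neutrality lets us replace $\cos ts$ by $\cos ts-1$. This gives $V(0,s)=-\langle\ln[2\gamma(s-z)^2]\rangle_z$, where $\gamma\approx1.78$ is the exponential of Euler's constant. We write $E_\Omega=\langle H\rangle_\Omega$.

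The kernel satisfies

$$0<V(q,s)\le C\ln(2+|q|^{-1})\,e^{-|q|(|q|+|s|)/4}\qquad(q\ne0),\tag{6a}$$

$$|\partial_sV(q,s)|\le C/|s|,\tag{6b}$$

$$0\le V(q,0)-V(q,s)\le s^2,\qquad V(q,0)-V(q,s)=s^2+O(s^4+|q|s^2).\tag{6c}$$

The first bound follows by shifting the $t$ contour by $i|q|/2$. The second follows by partial integration, because $tv$ has bounded variation uniformly in $q$. The third follows by expanding the cosine, using $2-C|q|\le\int t^2v\,dt\le2$.

We now split $V$ into a part that fermions do not feel and a positive remainder. The first step rests on the exchange symmetry behind Haldane's self-duality, which has been combined with positivity to bound bulk energies [11].

Let $U(q,s)=U(s,q)$ be rapidly decaying and even in each argument. After normal ordering, the quartic part of $H[U]$ is proportional to

$$\sum_{y_1+y_2=y_3+y_4}U(y_1-y_4,\,y_1-y_3)\,c^\dagger_{y_1}c^\dagger_{y_2}c_{y_3}c_{y_4}.$$

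This vanishes, because the coefficient is symmetric in $y_3$ and $y_4$. What remains is a constant and the attraction to the background, $-L^{-1}\sum_yn_y\sum_{|y'|<W/2}U(0,y-y')$. Using $\sum_y\delta n_y=0$, we obtain

$$H[U]-\langle H[U]\rangle_\Omega=\frac1{2L}\sum_y|\delta n_y|\!\!\sum_{|s|<d(y)}\!\!U(0,s)+\frac1L\sum_y\delta n_y\!\!\sum_{s>|y|+W/2}\!\!U(0,s),\tag{7}$$

with $s\in a\mathbb Z$. We choose $f(s)=(1+s^2)e^{-s^2}$ and

$$U=\kappa f(q)f(s)=\int dt\,w\cos ts,\qquad w=\frac{\kappa}{8\sqrt\pi}f(q)\,(6-t^2)\,e^{-t^2/4}.\tag{8}$$

The function $w$ is negative for $t^2>6$, and $f(q)\le Cv(q,t)$ for $|t|\le3$. We can therefore fix $\kappa>0$ so that $w\le v/2$ everywhere.

At least $\min(d,1)/a$ lattice points satisfy $|s|<\min(d,1)$, and $f\ge2/e$ on them. The last term of (7) is at most $CNe^{-W^2/8}$ in magnitude. Hence

$$H[U]-\langle H[U]\rangle_\Omega\ge cT-CL/W^2.\tag{9}$$

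The remainder $V-U$ has the positive transform $u=v-w$, which obeys $(v+|w|)/3\le u\le Ce^{-k^2/5}/k$. For $i=1,2$ we have $|\partial_t^iv|\le C(k+k^{-1})^iv$. Moreover $|\partial^i_tw|\le Cv$ for $|t|\le3$, and $|\partial_t^iw|\le C|t|^i|w|$ for $|t|\ge3$. It follows that $|\partial_t^2\sqrt u|^2\le C(k+k^{-1})^4u$.

For $q>0$ define the real, even function $\chi_q(z)=(2\pi)^{-1/2}\int dt\,\sqrt u\,e^{itz}$. Parseval's identity gives

$$\|\chi_q\|^2\le C\ln(2+q^{-1})\,e^{-q^2/5},\qquad\int dz\,(|z|+q)^4\chi_q(z)^2\le Cq^{-4}.\tag{10}$$

Put $Y_q(z)=\sum_s\chi_q(z-s)X_q(s)$. The terms $\pm q$ of $H[V-U]$ add up to $(2L)^{-1}\int dz\,(Y_q^\dagger Y_q+Y_qY_q^\dagger)$, and the term $q=0$ is nonnegative.

Let $h(z)$ equal $4z/W$ for $|z|\le W/4$ and $\operatorname{sgn}z$ elsewhere. Because $|h|\le1$, we have $Y^\dagger Y+YY^\dagger\ge h\,[Y,Y^\dagger]$. The commutator is a one-body operator, since
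$$[X_q(s),X_q(s')^\dagger]=\delta_{ss'}(n_{s-q/2}-n_{s+q/2}).$$
With the convolution $h_q=\chi_q^2*h$, we get

$$H[V-U]\ge\sum_y\Phi(y)\,n_y,\qquad\Phi(y)=\frac1{2L}\sum_{q>0}\big[h_q(y+\tfrac q2)-h_q(y-\tfrac q2)\big].\tag{11}$$

Since $0\le h'\le4/W$, Eq. (10) gives $0\le\Phi\le C/W$. The right side of (11) is therefore at least $\sum_{|y|<W/2-1}\Phi(y)-CT/W$.

For each $q=an$ the sum over $y$ telescopes. As $h_q$ is odd, it leaves twice the sum of $n$ values of $h_q$, all at arguments not below $W/2-1-q/2$. For $W\ge8$, each of these values is at least $\|\chi_q\|^2-2\tau_q$, where $\tau_q=\int_{|z|+q\ge W/8}\chi_q^2\,dz$. Thus

$$H[V-U]\ge\frac1L\sum_{q>0}n\|\chi_q\|^2-\frac1\pi\sum_{q>0}q\,\tau_q-\frac CW\,T.\tag{12}$$

The first term is at least $\langle H[V-U]\rangle_\Omega=L^{-1}\sum_{q>0}\min(n,N)\|\chi_q\|^2$. In the second we use (10) in the form $\tau_q\le C\ln(2+q^{-1})$ for $q\le1/W$ and $\tau_q\le C(qW)^{-4}$ otherwise. The sum is then at most $CL\ln W/W^2$.

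Adding (9), we conclude that there are absolute constants $c_0,C_0,W_0>0$ such that

$$\boxed{\,H-E_\Omega\ \ge\ c_0\,T-C_0\,\frac{L\ln W}{W^2}\,}\qquad\text{for all }L\ge2\pi,\ W\ge W_0 .\tag{13}$$

In a ground state, $\langle T\rangle/L\le C\ln W/W^2$, however long the bar is. Edge reconstruction moves a finite number of electrons per unit length by a distance of order $\ell$, and is therefore excluded in wide bars.

## IV. Low-Energy Hamiltonian

From now on $L$ is large and

$$L^{1/p}\le W\le L^2,\qquad 1\le p<\tfrac43\ \text{fixed},\qquad\lambda=\max(1,L/W).\tag{14}$$

Let $V'$ be the kernel $V$ set to zero where $|q|(|q|+|s|)>\ln^2L$. For $q\neq0$ and fixed $s-s'$, the corresponding sum of operators in (4) has norm at most $N\le L^3$ by the Schur test. Equation (6a) then gives $\|H-H[V']\|=O(L^{-\infty})$. It suffices to study $K=H[V']-\langle H[V']\rangle_\Omega$.

In $K$ no electron moves farther than $\ln L$. On states with $aM\le1$, every move therefore takes place near one of the edges. For $q\ge0$ write $X^R_q(\sigma)=X_q(W/2+\sigma)$ and $X_q^L(\sigma)=X_q(-W/2-\sigma)^\dagger$. We combine the terms $\pm q$ and use $\sum_\sigma[X^\alpha_q(\sigma),X^\alpha_q(\sigma)^\dagger]=n$. The commutators cancel the subtracted constant, and on these states $K=K_R+K_L+K_{RL}$ exactly, with

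$$\begin{aligned}K_\alpha&=\frac1L{\sum_{q\ge0}}'\sum_{\sigma,\sigma'}V'(q,\sigma-\sigma')\,X_q^\alpha(\sigma)^\dagger X_q^\alpha(\sigma'),\\ K_{RL}&=\frac1L{\sum_{q\ge0}}'\sum_{\sigma,\sigma'}V'(q,W+\sigma+\sigma')\,\big[X_q^R(\sigma)X_q^L(\sigma')+\text{h.c.}\big].\end{aligned}\tag{15}$$

The prime on the sum halves the term $q=0$. All terms conserve $Q$, and $K_\alpha$ conserves $M$. The operator $K_{RL}$ changes $M$ by $\pm2n$, and the cutoff restricts this to $2n\le b:=\lambda\ln^2L$.

Dropping $\sigma$ and $\sigma'$ from the kernels produces the TL model,

$$H_{TL}=\frac{\Lambda Q^2}L+\frac1L\sum_{0<q\le1}\Big[A_q\big(J_n^{R\dagger}J_n^R+J_n^{L\dagger}J_n^L\big)+B_q\big(J_n^RJ_n^L+\text{h.c.}\big)\Big].\tag{16}$$

It acts on the integer $Q$ and the bosons with $q\le1$. By (5), its coefficients are

$$\begin{aligned}A_q&=V(q,0)=e^{-q^2/4}K_0(q^2/4)=\ln\frac8{\gamma q^2}+O\Big(q^2\ln\frac2q\Big),\\ B_q&=V(q,W)=2K_0(qW)+O(W^{-2}),\\ \Lambda&=-V(0,W)=\ln(2\gamma W^2)+O(W^{-2}).\end{aligned}\tag{17}$$

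The leading terms are those of Ref. [2]. A Bogoliubov transformation with angles $-\frac12\ln g_q$ gives the levels

$$E^{TL}=\sum_{0<q\le1}\Big[E_q\,(\mu_n^R+\mu_n^L+1)-\frac{qA_q}{2\pi}\Big]+\frac{\Lambda Q^2}L,\tag{18}$$

$$E_q=\frac q{2\pi}\sqrt{A_q^2-B_q^2},\qquad g_q=\sqrt{\frac{A_q-B_q}{A_q+B_q}},$$

where $\mu_n^\alpha$ are plasmon occupation numbers. In the estimates below we replace $B_q$ by $V'(q,W)$. By (6a) and (18), this changes the low levels and the angles by $O(L^{-\infty})$.

Now choose an energy $\omega$ and a cutoff $m$ with

$$\frac{\lambda^2\ln^5L}L\le\omega\le L^{-1/2},\qquad m=C_1L\omega ,\tag{19}$$

where the constant $C_1\ge1$ is fixed below. Then $m\ge b^2$ and $3am\le1$.

We compare $K$ with $H_{TL}$ on the range of $P_{3m}$, where $|\sigma|,|\sigma'|\le3am$. By (a)–(c), the intra-edge difference has at most $Cm^2$ terms in each row. By (6c), each is at most $C(am)^2/L$. For each $n\le b$, the inter-edge difference has at most $C(\sqrt m+n)^2$ terms in each row. By (6b), each is at most $Cam/(LW)\le C\lambda m/L^3$. The Schur test gives

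$$\|P_{3m}(K-H_{TL})P_{3m}\|\le Cm^4/L^3.\tag{20}$$

If $\lambda$ is bounded, the same count with $n\le3m$ proves (20) for all $1\le 3m\le1/a$.

## V. Bosonization

### A. Plasmon Spectrum

It remains to show that states with large $M$ do not matter. Combining an a priori bound with localization in the number of excitations is a strategy familiar from rigorous Bogoliubov theory [12]. Let $G$ stand for either $K$ or $H_{TL}$. We need two properties.

(i) *For large enough $C_1$, $G\ge4\omega$ on the subspace $M>m$.* For $K$ this follows from (13). For $H_{TL}$, note that $\Lambda\ge c$ and $A_q-B_q=\int v\,(1-\cos tW)\,dt\ge c$ for $q\le1$. Positivity of $S_n^\dagger S_n$, with $S_n=J_n^R+J_n^{L\dagger}$, then gives
$$LH_{TL}\ge cM-\sum_n nB_q\ge cM-C\lambda^2\ln L.$$

(ii) *For $m'\le2m$, the operator $(1-P_{m'})GP_{m'}$ changes $M$ by at most $b$ and has norm at most $\beta=C\omega\lambda\ln L$.* Indeed, mode $n$ contributes at most $Cm$ terms to each row or column. By (6a), each is at most $CL^{-1}e^{-qW/8}\ln L$, and $\sum_{n>0}e^{-qW/8}\le C\lambda$.

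By (i), the spectrum of $G$ below $3\omega$ is discrete. Suppose its $j$th eigenvalue is $e\le2\omega$. For each vector in the span of the first $j$ eigenvectors, keep the $P_m$ component and choose the rest to minimize $\langle G-e\rangle$. By (i) this operation is well defined, linear and injective. It yields a $j$-dimensional space of vectors $\psi$ with
$$\langle\psi|G-e|\psi\rangle\le0,\qquad(1-P_m)(G-e)\psi=0.$$

Normalize $\psi$, and put $\psi_i=(1-P_{m+ib})\psi$ and $\eta_i=\|\psi_i\|^2$. By (ii), only the two shells of width $b$ adjacent to $M=m+ib$ couple $\psi_i$ to $\psi-\psi_i$. For $1\le i\le i_*=\lfloor m/b\rfloor$ we therefore have

$$\omega\,\eta_i\le\langle\psi_i|G-e|\psi_i\rangle=-\langle\psi_i|G|\psi-\psi_i\rangle\le\tfrac12\beta\,(\eta_{i-1}-\eta_{i+1}).\tag{21}$$

Since $\eta_{i+1}\le\eta_i$, this implies $\eta_{i+1}\le\eta_{i-1}/(1+2\omega/\beta)$. By (19), $i_*\omega/\beta\ge c\ln^2L$, so $\eta_{i_*-1}=O(L^{-\infty})$.

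The truncated vector $\psi'=\psi-\psi_{i_*}$ lies in the range of $P_{2m}$, and
$$\langle\psi'|G-e|\psi'\rangle=\langle\psi|G-e|\psi\rangle+\langle\psi_{i_*}|G-e|\psi_{i_*}\rangle\le O(L^{-\infty}).$$
By the min-max principle, restricting $G$ to the range of $P_{2m}$ raises its $j$th eigenvalue by only $O(L^{-\infty})$.

We apply this to both operators and compare the restrictions by (20). Let $E_j$ and $E^{TL}_j$ be the ordered levels of $H$ and $H_{TL}$, counted with multiplicity. Whenever $E_j-E_\Omega$ or $E_j^{TL}$ is at most $\omega$,

$$\boxed{\,\big|E_j-E_\Omega-E_j^{TL}\big|\le CL\,\omega^4 .\,}\tag{22}$$

The first comparison places the other level below $2\omega$, which justifies the reverse one. The same proof works within each momentum sector.

For the smallest allowed $\omega$, the error is $C\lambda^8L^{-3}\ln^{20}L$. This is $o(1/L)$ throughout the range (14). The ground state is therefore unique, and the bar has no low-energy states besides those of the TL model. The range covers both limiting forms of the dispersion,

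$$E_q\simeq\frac q{2\pi}\ln\frac8{\gamma q^2}\quad(qW\gg1),\qquad E_q\simeq\frac q\pi\sqrt{\ln W\,\ln\frac1{q^2W}}\quad(qW\ll1).\tag{23}$$

Eigenvectors are controlled as well. An eigenvector $\Psi$ of $K$ is its own minimizer, so (21) applies to it. Together with (20), this gives $\|(H_{TL}-e)P_{2m}\Psi\|\le CL\omega^4$. If a level is separated by $c/L$ from all others of the same momentum, its exact and TL eigenvectors therefore differ by at most $CL^2\omega^4$.

Exact neutralization is not essential. Add a bounded, even orbital potential $\phi$ with uniformly bounded first and second derivatives, $\phi(W/2)=0$, and
$$\operatorname{sgn}(|y|-W/2)\,\phi(y)\ge-c_1\min(d(y),1).$$
For small enough $c_1$, Eq. (13) survives with $c_0/2$, and properties (i) and (ii) persist. Taylor expansion shows that (22) then holds with $A_q$ and $\Lambda$ increased by $2\pi\phi'(W/2)$ and with an additional error $C\omega^2$. Below we keep $\phi=0$.

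### B. Plasmon Interactions

Let $W/L$ stay between fixed positive bounds, and take the smallest $\omega$ in (19). Put $\delta K=P_{2m}(K-H_{TL})P_{2m}$, which has norm $O(L^{-3}\ln^{20}L)$. The argument of Sec. V A also applies to $H_{TL}+\delta K$, so its low levels equal those of $K$ up to $O(L^{-\infty})$.

TL states with a given value of $\mathcal M=Q^2+\sum_nn(\mu^R_n+\mu_n^L)$ form a finite cluster at energy $[2\mathcal M\ln L+O(1)]/L$. Coupling to other clusters shifts its levels by $O(L\|\delta K\|^2)=o(L^{-3})$. We therefore need only the matrix of $\delta K$ within one cluster.

This matrix can be computed in the boson basis before the Bogoliubov transformation. For each $n$ the angle tends to zero, because $A_q\to\infty$ while $B_q$ stays bounded. By (6a) the angles are also bounded by $Ce^{-cn}$. A transformed number state thus converges to the untransformed one with all moments of $M$ bounded, and hence also in the norm $\|(M+1)^5\,\cdot\,\|$. Applying (20) on dyadic shells gives
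$$\|(M+1)^{-5}\,\delta K\,(M+1)^{-5}\|\le CL^{-3}.$$
Changing the basis therefore changes the matrix by $o(L^{-3})$.

Between untransformed states of equal $M$, only the $q=0$ part of $K_{RL}$ contributes. Since $\partial_sV(0,s)=-2/W+O(W^{-2})$ near $s=W$, its contribution to $\delta K$ is $2aQ(M_R-M_L)/(LW)+O(L^{-4})$.

By (6c), the intra-edge contribution is, up to $O(L^{-4})$, the operator $K_\alpha$ with the kernel $-s^2$. Call it $D_\alpha$. To evaluate it, apply (7) and (15) to the symmetric kernel $q^2+s^2$, restricted to $|q|,|s|\le2$. For half-integer $j$, the sum of $i^2$ over integers $|i|<|j|$ is $\frac23|j|(j^2-\frac14)$. On either edge this gives

$$D=\frac{a^2}L\Big[\sum_{n>0}n^2J_n^\dagger J_n-\frac13\sum_jj\big(j^2-\tfrac14\big)\delta n_j\Big].\tag{24}$$

Let $[\,\cdot\,]_0$ denote the constant term in $\zeta$. Multiplying (3) at $\zeta e^{z/2}$ by the conjugate field at $\zeta e^{-z/2}$ yields

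$$1+2\sinh\frac z2\sum_je^{zj}\delta n_j=e^{zQ}\Big[:\!\exp\sum_{n>0}\frac{2\sinh(nz/2)}n\big(\zeta^nJ_n^\dagger+\zeta^{-n}J_n\big)\!:\Big]_0 .\tag{25}$$

Define $\rho=Q+\sum_{n>0}(\zeta^nJ_n^\dagger+\zeta^{-n}J_n)$, with $Q\to-Q$ on the lower edge. The orders $z^2$ and $z^4$ of (25) turn (24) into

$$D=\frac{a^2}L\Big\{\sum_{n>0}\frac{5n^2+1}6\,J_n^\dagger J_n+\frac{Q^2}{12}-\frac1{12}\big[:\!\rho^4\!:\big]_0\Big\}.\tag{26}$$

The off-diagonal terms of (26) convert one plasmon into two or three, do the reverse, or convert one pair into a different pair. They conserve $\sum_n n\mu_n$, so by strict convexity they change $\sum_n\mu_n\,n\ln n$. Now
$$LE_q=n\ln(8/\gamma a^2)-2n\ln n+o(1),$$
so these terms connect levels at least $c/L$ apart. A unitary transformation $1+O(L^{-2})$ removes them at a cost $o(L^{-3})$.

Only the diagonal elements remain. The exact levels in each cluster are therefore

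$$\boxed{\,E=E_\Omega+E^{TL}+\frac{4\pi^2}{L^3}\,(\mathcal F_R+\mathcal F_L)+\frac{4\pi Q}{L^2W}\sum_nn\,(\mu_n^R-\mu_n^L)+o(L^{-3}),\,}\tag{27}$$

where $E^{TL}$ is evaluated with the exact coefficients (17) and, for each edge,

$$\mathcal F=\sum_n\Big(\frac{5n^3+n}6-Q^2n\Big)\mu_n-\frac12\sum_nn^2\mu_n(\mu_n-1)-2\sum_{n<n'}nn'\mu_n\mu_{n'}-\frac{Q^4-Q^2}{12}.$$

As a check, the two determinants with $Q=0$ and $M=M_R=2$ can be treated directly from (15). They give $D_R$ the diagonal elements $4a^2/L$ and an off-diagonal element of magnitude $3a^2/L$. The eigenvalues agree with $\mathcal F=7$ for $\mu_2=1$ and $\mathcal F=1$ for $\mu_1=2$.

According to (27), a single plasmon has energy $E_q+(5q^3+a^2q)/12\pi+o(L^{-3})$. Two plasmons with $q\ne q'$ travelling in the same direction attract. In ordinary units their interaction energy is $-2(e^2/\epsilon L)\,qq'\ell^2$, and it is half as large for two quanta of one mode. Oppositely directed plasmons do not interact at this order.

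### C. Density Correlations

Let $\Psi_0$ be the exact ground state and $\Psi_1$ the lowest state of momentum $2k_F=W$. The lowest line of the dynamic structure factor at $2k_F$ has the weight

$$Z=\Big|\Big\langle\Psi_1\Big|\sum_{\text{electrons}}e^{2ik_Fx}\Big|\Psi_0\Big\rangle\Big|^2=e^{-W^2/2}\,|\langle\Psi_1|O|\Psi_0\rangle|^2,\qquad O=\sum_yc^\dagger_{y+W}c_y .\tag{28}$$

The Gaussian is the squared overlap of two orbitals a distance $W$ apart. We now require $p<5/4$ in (14) and take the smallest $\omega$.

The corresponding TL states are the plasmon vacua with $Q=0$ and $Q=1$. Each is isolated by $c/L$ in its momentum sector. Between states with $M\le m'$, where $am'\le1$, the operator $O$ reduces to $\sum_{|j|\le m'}r_j^\dagger l_{-j}$. For $m'\ge1$ this sum has norm at most $Cm'$, and it defines $O$ in the TL model for all $m'$.

Components with $M>2m$ contribute $O(L^{-\infty})$. For the exact states this follows from (21) and $\|O\|\le N$. For the TL vacua it follows from (21) and the Cauchy-Schwarz inequality, because each moment of $M$ is polynomially bounded in $L$. By Sec. V A, replacing the exact states by the TL vacua then changes the amplitude by at most
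$$Cm\,L^2\omega^4\le C\lambda^{10}L^{-2}\ln^{25}L=o(1).$$

Between these two charge sectors, Eq. (3) gives, apart from Klein factors,
$$O=\Big[:\!\exp\sum_{n>0}\frac{\zeta^nS_n^\dagger-\zeta^{-n}S_n}n\!:\Big]_0 .$$
The TL vacuum is Gaussian, with $\langle:\!S_n^\dagger S_n\!:\rangle=n(g_q-1)$. The amplitude thus has magnitude $\exp\sum_n(1-g_q)/n$, which is at least one. Hence

$$\boxed{\,Z=[1+o(1)]\;e^{-W^2/2}\exp\Big[2\sum_{0<an\le1}\frac{1-g_{an}}n\Big].\,}\tag{29}$$

To evaluate the sum, note that $0\le1-g_q\le B_q/A_q\le Ce^{-qW/4}$. At fixed aspect ratio each term tends to zero. In that case $Ze^{W^2/2}\to1$, the value for free electrons.

For $L\ge W$, the modes with $q>1/W$ contribute $O(1)$. For the others, (17) gives
$$g_q=\big[\ln W/\ln(1/q^2W)\big]^{1/2}+O(1/\ln W).$$
Replacing the sum by an integral, we find

$$\frac Z{L^2}=\exp\Big[-\frac{W^2}2-2\sqrt{\ln W\,\ln\frac{L^2}W}+O(1)\Big].\tag{30}$$

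The square root is the quasi-solid exponent of Refs. [2,4], evaluated at separation $L$. Here it is obtained for an exact microscopic matrix element. The Gaussian factor is $e^{-W^2/2\ell^2}$, rather than the $e^{-W^2/\ell^2}$ printed in the correlation function of Ref. [2]. For $L=W^p$, interactions enhance $Z$ over its free-electron value by a factor of order $W^{2(p-\sqrt{2p-1})}$.

## VI. Summary

We have derived the boson description of the $\nu=1$ Coulomb Hall bar without assuming the form of its low-energy states. The inequality (13) shows that the edges of a wide bar of any length do not reconstruct. For $W^{1/2}\le L\le W^p$ with $p<4/3$, the TL model accounts for every low-lying level, with the error (22). For $p<5/4$ it also gives the $2k_F$ weight (29). At fixed aspect ratio, Eq. (27) supplies the first term beyond the TL model, which contains an attraction between plasmons moving in the same direction.

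These results are asymptotic in the sample size, and we have not optimized the constants. They concern spin-polarized electrons in the lowest Landau level. Fractional fillings, Landau-level mixing, and the spectrum of an infinitely long bar of fixed width are not covered.

## References

1. B. I. Halperin, Phys. Rev. B **25**, 2185 (1982); X.-G. Wen, Phys. Rev. B **41**, 12838 (1990).
2. U. Zülicke and A. H. MacDonald, *Plasmon Modes and Correlation Functions in Quantum Wires and Hall Bars*, arXiv:cond-mat/9607176.
3. V. A. Volkov and S. A. Mikhailov, Sov. Phys. JETP **67**, 1639 (1988).
4. H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).
5. A. H. MacDonald, S.-R. E. Yang, and M. D. Johnson, Aust. J. Phys. **46**, 345 (1993); C. de C. Chamon and X.-G. Wen, Phys. Rev. B **49**, 8227 (1994).
6. A. Cappelli, C. A. Trugenberger, and G. R. Zemba, arXiv:cond-mat/9407095.
7. A. Karlhede, K. Lejnell, and S. L. Sondhi, arXiv:cond-mat/9907175.
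8. R. Fern, R. Bondesan, and S. H. Simon, arXiv:1805.04108; A. Nardin and I. Carusotto, arXiv:2203.02539.
9. G. Antinucci, V. Mastropietro, and M. Porta, arXiv:1708.08517; V. Mastropietro and M. Porta, arXiv:2108.13708.
10. D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
11. F. D. M. Haldane, arXiv:1112.0990; Q. Gao *et al.*, arXiv:2409.10619; Q. Gao and T. Wang, arXiv:2610.21317.
12. M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).
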